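\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\def\p{\partial}
\def\f{\frac}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\la{\lambda}
\def\al{\alpha}
\def\ka{\kappa}
\def\dl{\delta}
\def\Z{\mathbb Z}
\def\B{\mathcal B}
\def\A{\mathcal A}
\def\cR{\mathcal R}
\def\bw{\mathbf w}
\def\sk{\mathsf k}
\def\sm{\mathsf m}
\def\sP{\mathsf P}
\def\sV{\mathsf V}
\def\sE{\mathsf E}
\def\sgn{\operatorname{sgn}}

\begin{document}
\title{Optimal regularity and complete asymptotics of newly formed shock curves for 1-D $n\times n$ hyperbolic conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In [Yin Huicheng, Zhu Wanqing, arXiv:2506.19313], a shock curve $x=\vp(t)$ of class $C^2$ is constructed from the generic non-degenerate blowup point of a simple wave of $\p_tu+\p_xf(u)=0$. We remove the simple wave assumption and determine the regularity of this curve. For smooth data, $\vp$ is of class $C^{2,1/2}$, and this is optimal. Moreover, $\vp$ has a complete asymptotic expansion in terms $t^\al(\log t)^l$, where $3\al$ is a dyadic rational, and we compute its first singular coefficients. Both the logarithms and the unbounded denominators are necessary. For a simple wave in a polytropic gas, with any adiabatic exponent except two, the expansion contains $t^{11/2}\log t$ and the infinite sequence of powers $t^{31/4}, t^{119/8}, t^{409/16},\dots$. Hence the shock curve is not a smooth function of any root of $t$.
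\end{abstract}

\noindent{\bf Keywords:} Hyperbolic conservation law, shock development, optimal regularity, asymptotic expansion, Rankine--Hugoniot condition, polytropic gas.

\tableofcontents

\section{Introduction}

We study the 1-D $n\times n$ system
\begin{equation}\label{eq}
\p_tu+\p_xf(u)=0
\end{equation}
just after the first derivatives of a classical solution have blown up at a point. Let $u_*$ be the value of the solution at that point. Near $u_*$, we assume that $f$ is smooth and that $Df$ has real eigenvalues $\la_1<\dots<\la_n$, with left and right eigenvectors satisfying $l_a\cdot r_b=\dl_{ab}$. The $i$-th field is genuinely nonlinear, and nothing is assumed about the others. After translations and a Galilean transformation, the blowup point is the origin and
\[
u_*=0,\qquad \la_i(0)=0,\qquad \nabla\la_i\cdot r_i\equiv1 .
\]
The indices $j,k$ are always different from $i$, and a superscript $0$ denotes the value at $u=0$. Put
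\begin{equation}\label{const}
\begin{gathered}
\ka_j=\f1{\la_j-\la_i},\qquad d_j=\nabla\la_i\cdot r_j,\qquad C^m_{ab}=l_m\cdot(Dr_b\,r_a-Dr_a\,r_b),\\
A_j=\f{2\,l_j\cdot(Dr_i\,r_i)}{3|\la_j|}\bigg|_{u=0}.
\end{gathered}
\end{equation}
In formulas for constants, $\ka_j$, $d_j$ and $C^m_{ab}$ are evaluated at $u=0$.

We call $u(\cdot,0)$ a \emph{pre-shock} if $U(y)=u(y^3,0)$ is $C^2$, $U(0)=0$, and
\begin{equation}\label{pre}
U'=p_0\,r_i(U)-3y^2\sum_j\ka_j(U)\,q_{0,j}\,r_j(U),\qquad p_0,\,q_0\in C^1,\qquad p_0(0)=-1 .
\end{equation}
Any negative value of $p_0(0)$ is reduced to $-1$ by a dilation of $(x,t)$. The pre-shock is \emph{smooth} if $U,p_0,q_0\in C^\infty$, and \emph{simple} if $q_0=0$.

The origin is a \emph{generic non-degenerate blowup point} of a solution defined for $t\le0$ if $u(\bar X(y,t),t)=\bar u(y,t)$, where $\bar X,\bar u$ are smooth up to $t=0$ and
\begin{equation}\label{generic}
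\begin{gathered}
\bar X_t=\la_i(\bar u),\qquad \bar X_y>0\ \text{ for }t<0,\\
\bar X=\bar X_y=\bar X_{yy}=0,\quad \bar X_{yyy}>0,\quad \bar X_{yt}<0\quad\text{at }(0,0).
\end{gathered}
\end{equation}
This is the geometric blowup of cusp type \cite{Al}. For its occurrence, see \cite{DY} for small data and \cite{LXY,ACG} for perturbations of simple waves. We normalize $\bar X(y,0)=y^3$ and $\bar X_{yt}(0,0)=-1$. Then $u(\cdot,0)$ is a smooth pre-shock, by \eqref{forms} below. Every smooth simple pre-shock arises in this way, with $\bar u=U(y)$ and $\bar X=y^3+t\la_i(U(y))$.

The first theorem constructs the shock, with no simple wave or smallness assumption.

\begin{theorem}\label{T1}
Let $u(\cdot,0)$ be a pre-shock. For some $\ve>0$, system \eqref{eq} has a weak solution in $\{|x|\le\ve,\ 0\le t\le\ve\}$ with a Lax $i$-shock $x=\vp(t)\in C^2[0,\ve]$. The solution is $C^1$ off the shock and $C^{1/3}$ on each side of it, and
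\[
\vp(t)=O(t^2),\qquad u=O\big((t^3+x^2)^{1/6}\big),\qquad l_j(u)\cdot\p_xu=O(1).
\]
If the pre-shock is simple, every $i$-Riemann invariant vanishing at $u=0$ is $O(t^{3/2})$.

Near the origin, the solution is unique among the $L^1$-continuous weak solutions which have small total variation in $x$, satisfy Liu's condition at their jumps, and are $C^1$ near each point $(x,0)$ with $x\ne0$.
\end{theorem}

Our main result describes the shock curve to all orders.

\begin{theorem}\label{T2}
If the pre-shock is smooth, then
\begin{equation}\label{exp}
\vp(t)\sim\sum_{\al\in E}\ \sum_{l=0}^{l_\al}\vp_{\al,l}\,t^\al(\log t)^l\quad(t\to0+),\qquad E\subset\tfrac13\Z[\tfrac12]\cap[2,\infty),
\end{equation}
where $E$ has finitely many points in each bounded interval. For every $m$, the curve is $C^m$ on some interval $(0,\ve_m]$ and \eqref{exp} can be differentiated $m$ times.

At a generic non-degenerate blowup point,
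\begin{equation}\label{first}
\vp(t)=\vp_2t^2+\vp_{5/2}t^{5/2}+\vp_{17/6}t^{17/6}+O(t^3),
\end{equation}
where, with $\mathrm B$ the Beta function,
\begin{equation}\label{coef}
\vp_{5/2}=\f15\sum_jd_jA_j,\qquad
\vp_{17/6}=-\f{18}{187}\,\mathrm B\Big(\f13,\f32\Big)\sum_{\la_j^0\la_k^0<0}\f{\sgn(\la_j^0)\,A_j\,C^k_{ij}\,d_k}{|\ka_j-\ka_k|^{1/3}} .
\end{equation}
In particular $\vp\in C^{2,1/2}[0,\ve]$ for small $\ve$, and the exponent $1/2$ cannot be increased if $\vp_{5/2}\neq0$.
\end{theorem}

The second sum in \eqref{coef} runs over ordered pairs $(j,k)$ and is empty for $i=1$ and $i=n$. For simple waves of these families, the expansion proceeds in powers of $\sqrt t$ until a logarithm appears. By reflection it suffices to take $i=1$.

\begin{theorem}\label{T3}
Let $i=1$ and let the pre-shock be smooth and simple. Then
\begin{equation}\label{log}
\begin{gathered}
\vp(t)=\sum_{l=4}^{10}\vp_{l/2}t^{l/2}+\vp_{\log}\,t^{11/2}\log t+O(t^{11/2}),\\
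\vp_{\log}=-\f3{512}\sum_{1<j<k}C^1_{jk}(\ka_j-\ka_k)^3A_jA_k .
\end{gathered}
\end{equation}
\end{theorem}

Finally, consider a polytropic gas in the mass coordinate $\sm$:
\begin{equation}\label{gas}
\p_t\sV-\p_\sm v=0,\quad \p_tv+\p_\sm\sP=0,\quad \p_t\Big(\sE+\f{v^2}2\Big)+\p_\sm(\sP v)=0,\quad \sE=\f{\sP\sV}{\gamma-1},
\end{equation}
with $\gamma>1$. Let $\sk=\f{\gamma+1}{\gamma-1}$. Choose the frame and the units so that $(\sV,v,\sP)=(\f1{\sk-1},0,\f1{\sk+1})$ at the blowup point, and put $x=\sm+t$.

\begin{theorem}\label{T4}
For every smooth simple pre-shock of the first family of \eqref{gas},
\begin{equation}\label{gascoef}
\vp_{5/2}=\f{\sk^2+4\sk-8}{30\sk^2},\qquad \vp_{\log}=\f{(\sk-1)(\sk-4)}{12288\,\sk^3}.
\end{equation}
If $\gamma\ne\f53$ and $\gamma\neq\f{29+16\sqrt3}{27+16\sqrt3}\approx1.037$, then \eqref{exp} contains each of the powers
\[
t^{\al_\nu},\qquad \al_\nu=\f{19}2\Big(\f32\Big)^\nu-\f{13}2,\qquad \nu=1,2,3,\dots,
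\]
with a nonzero coefficient. The denominator of $\al_\nu$ is $2^{\nu+1}$. Thus there is no integer $N$ for which $\vp$ has an expansion in powers of $t^{1/N}$ and $\log t$.
\end{theorem}

\begin{remark}
The $C^4$ simple waves of \cite{YZ} produce simple pre-shocks. Indeed, at the blowup time the position of a characteristic is a $C^4$ function of its label with a zero of order exactly three, and the cube root of such a function is a $C^2$ coordinate. Theorem \ref{T1}, together with the classical solution away from the origin, therefore contains \cite[Theorem 1.1]{YZ}.
\end{remark}

\begin{remark}
By \eqref{gascoef}, $\vp_{5/2}>0$ for $1<\gamma\le3$, so the regularity $C^{2,1/2}$ is optimal. The power $t^{17/6}$ also occurs. For $i=2$ and
\[
f=\big(-u_1+u_2u_3,\ \tfrac12u_2^2+u_1u_2,\ u_3+\tfrac12u_2^2\big)
\]
one has $A_1=0$, $A_3=-\f23$, $d_1=1$ and $C^1_{23}=-\f12$, so that $\vp_{17/6}\ne0$.
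\end{remark}

\begin{remark}\label{Reul}
Theorem \ref{T4} covers air ($\gamma=\f75$). The terms $t^{11/2}\log t$ and $t^{\al_\nu}$ are present in Eulerian coordinates as well, multiplied by the specific volume at the blowup point. For the two excluded values of $\gamma$, the coefficient of $t^{31/4}$ vanishes, and we do not decide whether the denominators are bounded. No convergence of \eqref{exp} is claimed.
\end{remark}

Let us review the earlier work. For scalar laws, the optimal regularity of a new shock curve was studied in \cite{YZ1}. For the $p$-system, the shock was constructed in \cite{Le} for simple waves and in \cite{CD,Ko} for more general data. General $n\times n$ systems were treated in \cite{DY} for small data and in \cite{YZ} for simple waves. For spherically symmetric flows see \cite{Y,CL}. In \cite{CL} the fluid is barotropic and the solution is smooth in characteristic coordinates, which makes the shock curve a smooth function of $\sqrt t$. Theorem \ref{T4} shows that this property fails for the full 1-D Euler system. For the 2-D Euler equations in azimuthal symmetry, \cite{BDSV} constructs a $C^2$ shock together with weak singularities along the other characteristics; the waves \eqref{emit} below are their counterpart. A $C^2$ shock for a system with rotation is constructed in \cite{CWX}. Complete expansions before the blowup time are proved in \cite{ACG}. For a family of model equations, \cite{DL} constructs shocks that are analytic in $\sqrt t$ on a horn of width $O(t^{3/2})$, without solving the Cauchy problem.

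The exponents in \eqref{exp} come from two competing scales. The $i$-characteristic that reaches the shock at time $t$ starts at $|x|\sim t^{3/2}$. It crosses the fronts of the waves emitted by the shock at times of size $t^{3/2}$. Hence a term of homogeneity $D$ created in this crossing returns to the shock as $t^{3D/2}$. It then alters the emitted waves, and the process repeats.

In the proof we use the blowup system of \cite{Al} and the wave decomposition of \cite{Jo}. We solve this system on two full quadrants in characteristic coordinates, including the region cut out by the shock. The free boundary then enters only through a transmission condition and a Fuchsian ordinary differential equation. In conormal spaces of the kind used in \cite{Me}, each step of the resulting iteration gains a fixed power, which gives \eqref{exp}. To locate individual terms of high order, we use two quantities that are quadratic in the emitted waves.

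The paper is arranged as follows. Section \ref{S2} introduces the blowup system and the jump conditions. The shock solution is constructed in Section \ref{S3} and expanded in Section \ref{S4}. Sections \ref{S5}, \ref{S6} and \ref{S7} compute the first singular terms, the logarithmic term and the powers $t^{\al_\nu}$, respectively. The theorems are deduced in Section \ref{S8}.

\section{Properties of the blowup system and the jump conditions}\label{S2}

Let $x=X(y,t)$ be the $i$-characteristic with $X(y,0)=y^3$, and regard $u$ as a function of $(y,t)$. Where $X_y\ne0$, system \eqref{eq} says exactly that
\begin{equation}\label{forms}
du=p\,r_i\,dy+\sum_jq_jr_j\,(dt-\ka_j\mu\,dy),\qquad dX=\mu\,dy+\la_i\,dt
\end{equation}
for some functions $p,q_j,\mu$. These forms are closed when
\begin{gather}
\p_tu=\sum_jq_jr_j,\qquad \p_tp=Q_i,\qquad \p_t\mu=p-\mu\sum_j\ka_jd_jq_j,\label{V}\\
\p_yq_j+\p_t(\ka_j\mu q_j)=-Q_j,\label{q}
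\end{gather}
where
\[
Q_m=p\sum_jC^m_{ij}q_j+\mu\sum_{j<k}C^m_{jk}(\ka_k-\ka_j)q_jq_k .
\]
Write $V=(u,p,\mu)$. The initial data are $V=(U,p_0,3y^2)$ and $q=q_0$. By \eqref{V}, equation \eqref{q} has the form
\[
(\p_y+\ka_j\mu\,\p_t)q_j=F_j(V,q),
\]
with $F_j$ smooth and $F_j(V,0)=0$. The system makes sense for either sign of $\mu$. We shall solve it separately in the quadrants $\{\pm y\ge0,\ t\ge0\}$.

\begin{lemma}\label{Lforms}
In one quadrant and for $y\ne0$, let $V$ be locally Lipschitz. Let $q$ be continuous, and locally Lipschitz off finitely many disjoint $C^1$ curves in $\{t>0\}$. If \eqref{V}--\eqref{q} and the initial conditions hold, then so does \eqref{forms}, with $X=y^3+\int_0^t\la_i(u)\,dt'$.
\end{lemma}
\begin{proof}
Since $q$ is continuous, \eqref{q} holds across the curves in the sense of distributions. Let $\mathcal E=u_y-pr_i+\mu\sum\ka_jq_jr_j$. By the definition of $Q_m$,
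\[
\p_t\mathcal E=\sum_jq_jDr_j\,\mathcal E .
\]
Also $\mathcal E=0$ at $t=0$, by \eqref{pre}. Hence $\mathcal E=0$. It follows that $\p_t\mu=\p_y\la_i(u)$, and so $X_y=\mu$.
\end{proof}

For two states $u_\pm$, write $[g]=g(u_+)-g(u_-)$ and $\langle g\rangle=\f12(g(u_+)+g(u_-))$. Let $\sigma(u_+,u_-)$ be the $i$-th eigenvalue of $\int_0^1Df(su_++(1-s)u_-)\,ds$. Let $\tilde l_j(u_+,u_-)$ be its left eigenvectors, chosen symmetric and with $\tilde l_j(u,u)=l_j(u)$. Put $H_j=\tilde l_j\cdot[u]$. The Rankine--Hugoniot condition $[f]=\sigma[u]$ holds if and only if all $H_j$ vanish.

Let $w=(w_j)$ be $i$-Riemann invariants with $w(0)=0$ and $\nabla w_j(0)=l_j^0$. Then $(\la_i,w)$ are coordinates near $u=0$. The next lemma is classical.

\begin{lemma}\label{LRH}
Let $\eta=-\f12[\la_i]$. Then $\sigma=\langle\la_i\rangle+O(|[u]|^2)$, and the restriction of $H_j$ to $\{[w]=0\}$ is a smooth multiple of $\eta^3$. The equations $H_j=0$ are equivalent to
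\begin{equation}\label{RH}
[w]=\eta^3\,\mathcal F(\langle\la_i\rangle,\langle w\rangle,\eta),
\end{equation}
where $\mathcal F$ is smooth and even in $\eta$.
\end{lemma}
\begin{proof}
As functions of $(\eta,[w])$, $\sigma$ is even and $H_j$ is odd. On the diagonal $\p_\eta H_j=0$, because $l_j\cdot r_i=0$. At the origin $\p H/\p[w]$ is the identity. Now apply the implicit function theorem.
\end{proof}

The two sides of the shock will be curves $y=y_\pm(t)\approx\pm\sqrt t$, and a subscript $\pm$ denotes the trace on them. We impose
\begin{gather}
\mu_\pm y_\pm'=\sigma-\la_i(u_\pm),\label{ODE}\\
\sum_\pm\p_{u_\pm}H_j\cdot\Big(p\,y'\,r_i+\sum_k(1-\ka_k\mu y')\,q_kr_k\Big)_\pm=0.\label{dRH}
\end{gather}
By \eqref{forms}, these equations mean that $\f d{dt}X(y_\pm(t),t)=\sigma$ and $\f d{dt}H_j(u_+,u_-)=0$.

\section{The construction of the shock solution}\label{S3}

\subsection{A linear transport problem}

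We work on the two closed quadrants $\{\pm y\ge0,\ \tau\ge0\}$, so a function may have different traces at $y=0\pm$. Put
\[
\rho=(\tau+|y|^3)^{1/3},\qquad\theta=y/\rho,\qquad \xi_j=\tau-\ka_j^0y^3,\qquad L_j=\p_y+3\ka_j^0y^2\p_\tau .
\]
The ray $\Sigma_j=\{\xi_j=0\}=\{\theta=\theta_j\}$ lies in the quadrant $\la_j^0y\ge0$. We call the $j$-th family \emph{outgoing} in that quadrant and \emph{incoming} in the other. Let
\begin{equation}\label{R}
R=\rho\p_\rho=y\p_y+3\tau\p_\tau=yL_j+3\xi_j\p_\tau,\qquad \mathcal D=\theta\prod_j(\theta-\theta_j)\,\p_\theta .
\end{equation}
The space $\B_m$ consists of the functions $F$ that are continuous on each quadrant minus the origin and whose weak derivatives $R^a\mathcal D^bF$, $a+b\le m$, are bounded. Its norm on $\{\rho\le\dl\}$ is $\|\cdot\|_{m,\dl}$. For functions of $y$ alone we use $y\p_y$ and $\rho=|y|$. For functions of $t$ alone we use $t\p_t$ and $\rho=t^{1/3}$.

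Let $y_\pm=\pm t^{1/2}(1+\zeta_\pm(t))$, or else $y_\pm=0\pm$. Consider the scalar problem
\begin{equation}\label{lin}
L_jq+aRq=G,\qquad q(y,0)=g_0(y),\qquad q(y_+(t),t)-q(y_-(t),t)=g(t).
\end{equation}

\begin{lemma}\label{Llin}
Let $m\ge0$, $m'=\max(m,1)$ and $\nu>0$. There are $C,K,\dl_0>0$ with the following property. If $\dl+\dl\|a\|_{m',K\dl}+\|\zeta\|_{m',K\dl}\le\dl_0$, then integration along characteristics gives a unique continuous solution of \eqref{lin} on $\{\rho\le\dl\}$, and
\[
\|\rho^{-\nu}q\|_{m,\dl}\le C\big(\|\rho^{1-\nu}G\|_{m,K\dl}+\|\rho^{-\nu}g_0\|_{m,K\dl}+\|\rho^{-\nu}g\|_{m,K\dl}\big).
\]
\end{lemma}
\begin{proof}
With $k_0=\ka_j^0+\sgn y$, we have
\[
\rho(L_j+aR)=(k_0\theta^2+\rho a)R+(1-k_0\theta^3)\p_\theta,\qquad 1-k_0\theta^3=\xi_j/\rho^3 .
\]
Suppose that $\ka_j^0>0$; the other case is symmetric. Let $s$ be the parameter of the flow of this field. In the left quadrant, the orbits run from $\theta=-1$ to $\theta=0$ in bounded time. In the right quadrant, they run from $\theta=0$ and from $\theta=1$ towards $\theta_j$. They spend a bounded time outside a fixed neighbourhood of $\theta_j$, and inside it $\f d{ds}\log\rho\ge c>0$.

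The curves $y=y_\pm(t)$ are graphs $\theta=\Theta_\pm(\rho)$ with $R^l\Theta_\pm=O(\rho^{1/2})$ for $l\le m'$. They are therefore uniformly transversal to the flow. So $g_0$ determines $q$ in the left quadrant and for $\theta>\theta_j$. The jump condition then determines $q$ for $0\le\theta<\theta_j$.

On the piece of orbit that joins a point of radius $\rho$ to its datum, $\rho(s)\le K\rho$ and $\int\rho(s)^\nu\,|ds|\le C\rho^\nu$. This proves the estimate for $m=0$, and it uses only the boundedness of $\rho^{1-\nu}G$. When the point tends to $\Sigma_j$, its backward orbit converges locally uniformly to an orbit on which $\rho\to0$. Hence the same bound gives continuity across $\Sigma_j$.

The $\theta$-component of the flow does not depend on $\rho$, so we may differentiate with respect to $\rho$:
\[
\rho(L_j+aR)Rq=R(\rho G)-R(\rho a)\,Rq,\qquad \int|R(\rho a)|\,|ds|\le C .
\]
On the curves, the tangential derivative is $Rq+(R\Theta_\pm)\p_\theta q$, and $\p_\theta q$ is given by the equation. This determines the data for $Rq$. Repeating the argument bounds $R^lq$ for $l\le m$. Finally, $\mathcal D$ is a smooth multiple of $(1-k_0\theta^3)\p_\theta$, so the remaining derivatives follow from the equation.
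\end{proof}

\subsection{Iteration scheme}

We straighten the $j$-characteristics that issue from the origin by setting
\[
t=T(y,\tau)=\tau\Big(1+\sum_j\chi_j(\theta)\,\omega_j(y)\Big).
\]
Here the $\chi_j$ are cutoffs with disjoint supports in $\{0<|\theta|<1\}$. Each is supported close to $\theta_j$ and equals $1$ near $\theta_j$. Note that $t=\tau$ near $\theta=0$. Write
\[
\begin{gathered}
u=U+\rho^3\hat u,\qquad p=p_0+\rho^3\hat p,\qquad \mu=3y^2+Tp_0+\rho^5\hat\mu,\\
q=q_0(0)+\rho\hat q,\qquad y_\pm=\pm t^{1/2}(1+\zeta_\pm).
\end{gathered}
\]
The unknown of the iteration is $\bw=(P,\Omega,Y,\hat q)$, where
\[
\begin{gathered}
P=\big(\p_\tau(\rho^3\hat u),\ \p_\tau(\rho^3\hat p),\ \rho^{-2}\p_\tau(\rho^5\hat\mu)\big),\qquad \Omega_j=y^{-1}(y\p_y+3)\omega_j,\\
Y=t^{-1/3}(t\p_t+\mathsf M)\zeta,\qquad \mathsf M=\f14\begin{pmatrix}7&-1\\-1&7\end{pmatrix}.
\end{gathered}
\]
The eigenvalues of $\mathsf M$ are $\f32$ and $2$. With $a=3,3,5$ for the components of $\hat V=(\hat u,\hat p,\hat\mu)$, we recover
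\begin{equation}\label{rec}
\begin{gathered}
\hat V(\rho,\theta)=3\int_{|\theta|}^1s^{a-1}P(s\rho,\theta/s)\,ds,\\
\f{\omega_j}y=\int_0^1s^3\Omega_j(sy)\,ds,\qquad \f{\zeta}{t^{1/3}}=\int_0^1s^{\mathsf M-2/3}Y(st)\,ds .
\end{gathered}
\end{equation}

Write $U=-yr_i^0+y^2U_2$, $p_0=-1+yp_1$ and $q_0=q_0(0)+yq_1$. The data $U_2,p_1,q_1$ are continuous at $0$ and belong to $\B_1$. They are smooth for a smooth pre-shock. From now on $m=1$ in general, and $m\ge1$ is arbitrary in the smooth case.

An expression is \emph{admissible} if it is obtained from $\bw$, the data, $\rho^{1/2}$ and $\theta$ by finitely many of the following operations:
\begin{itemize}
\item composition with a smooth function;
\item the integrals \eqref{rec};
\item the trace on $\Sigma_j$, as a function of $y$, or on $y=y_\pm(t)$, as a function of $t$;
\item near $\Sigma_j$, the average $F\mapsto\int_0^1F(y,\tau-s\xi_j)\,ds$.
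\end{itemize}
The letter $\Phi$ stands for any admissible expression. If $\bw,\bw'$ have norm at most $M$ in $\B_m$ and $\dl$ is small, then for $N\ge0$
\begin{equation}\label{adm}
\begin{gathered}
\|\Phi[\bw]\|_{m,\dl}\le C_M,\\
\|\rho^{-N}(\Phi[\bw]-\Phi[\bw'])\|_{m-1,\dl}\le C_{M,N}\|\rho^{-N}(\bw-\bw')\|_{m-1,K\dl}.
\end{gathered}
\end{equation}
Indeed, the integrals \eqref{rec} commute with dilations, and
\begin{equation}\label{Vlip}
\theta\p_\theta\hat V=(R+a)\hat V-3P.
\end{equation}
The average commutes with $R$ and $\xi_j\p_\tau$, which span the same vector fields as $R$ and $\mathcal D$ near $\Sigma_j$. Along $y=y_\pm(t)$, the derivative $t\f d{dt}$ is a combination of $R$ and $\mathcal D$ with coefficients in $\B_m$. Finally, a change of $\zeta$ changes the trace of $F$ by $\zeta-\zeta'$ times a weighted average of $y\p_yF$.

We now rewrite the equations. System \eqref{V} becomes
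\begin{equation}\label{eP}
P=T_\tau\Big(\sum_jq_jr_j,\ Q_i,\ \rho\hat p-\rho^{-2}\mu\sum_j\ka_jd_jq_j\Big).
\end{equation}
The ray $\Sigma_j$ is a $j$-characteristic exactly when
\begin{equation}\label{eO}
\Omega_j=\f1y\Big(\f{\ka_j\mu}{\ka_j^0y^2}-3\Big)\Big|_{\Sigma_j}.
\end{equation}
We have $u=\rho\Phi$, $T_\tau=1+\rho\Phi$ and $T_y=\rho^3\Phi$. On $\Sigma_j$, moreover, $u=-yr_i^0+y^2\Phi$ and $\mu=3y^2-\ka^0_jy^3+y^4\Phi$. Hence the right sides of \eqref{eP} and \eqref{eO} are fixed smooth functions of $\theta$ plus $\rho\Phi$.

On the curves $y=y_\pm(t)$,
\[
u_\pm=-y_\pm r_i^0+t\Phi,\qquad \mu_\pm=3y_\pm^2-t+t^{3/2}\Phi .
\]
By Lemma \ref{LRH}, equation \eqref{ODE} reads
\begin{equation}\label{zeta}
t\zeta_\pm'=\f{2+\zeta_++\zeta_-}{2(3(1+\zeta_\pm)^2-1)}-\f{1+\zeta_\pm}2+t^{1/2}\Phi .
\end{equation}
The explicit part equals $-\mathsf M\zeta+O(|\zeta|^2)$. Thus \eqref{ODE} has the form
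\begin{equation}\label{eY}
Y=t^{1/6}\Phi .
\end{equation}

The states $u_\pm$ differ by $t\Phi$ from two points of the curve $\{w=0\}$. So Lemma \ref{LRH} gives $\p_{u_\pm}H_j\cdot r_i(u_\pm)=t\Phi$. Also $\p_{u_\pm}H_j\cdot r_k(u_\pm)=\pm\dl_{jk}+t^{1/2}\Phi$. Substituting $y'_\pm=t^{-1/2}\Phi$ from \eqref{ODE}, we turn \eqref{dRH} into $[q_j]=t^{1/2}B_j$ with $B_j$ admissible.

Equation \eqref{q} becomes $(L_j+e_j\p_\tau)q_j=F_j$, where
\[
e_j=\f{\ka_j\mu-T_y}{T_\tau}-3\ka_j^0y^2=\rho^3\Phi .
\]
Condition \eqref{eO} says that $e_j=0$ on $\Sigma_j$. For arbitrary $\bw$, put
\[
b_j=\f{e_j-\chi_j\,e_j|_{\Sigma_j}}{3\xi_j}.
\]
Near $\Sigma_j$, this is the average of $\f13\p_\tau e_j$. There $T=\tau(1+\omega_j(y))$, so $\p_\tau e_j$ involves only $V$, $P$, $\omega_j$ and $\omega_j'=\Omega_j-3\omega_j/y$. Hence $b_j$ is admissible. Using \eqref{R}, and assuming \eqref{eO}, the problem for $q_j$ is
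\begin{equation}\label{eq-q}
L_jq_j+a_jRq_j=G_j,\qquad q_j(y,0)=q_{0,j}(y),\qquad [q_j]=t^{1/2}B_j,
\end{equation}
with
\[
a_j=\f{b_j}{1-yb_j}=\Phi,\qquad G_j=\f{F_j}{1-yb_j}=\text{const}+\rho\Phi .
\]

Define $\mathcal S\bw$ as follows. Its components $P,\Omega,Y$ are the right sides of \eqref{eP}, \eqref{eO} and \eqref{eY}. Its component $\hat q$ comes from solving \eqref{eq-q}, with $a_j,G_j,B_j,y_\pm$ computed from $\bw$.

\begin{lemma}\label{Lfix}
There is $\bw\in\B_m$ such that $\mathcal S\bw=\bw$ near the origin.
\end{lemma}
\begin{proof}
Let $\bw,\bw'$ have norm at most $M$ in $\B_m$. Apply \eqref{adm}, and apply Lemma \ref{Llin} with $\nu=1$ to $q-q_0(0)$. For small $\dl$ this gives
\[
\|\mathcal S\bw\|_{m,2\dl}\le C+C_M\dl^{1/2},
\]
where $C$ does not depend on $M$.

Let $q,q'$ be the two new solutions of \eqref{eq-q}, and let $\Delta=\sup|\bw-\bw'|$. Then $q_j-q_j'$ solves \eqref{lin} with the coefficient and the curves of $\bw$, and with zero initial data. Its source is
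\[
G_j-G_j'-(a_j-a_j')Rq_j'=O(\rho\Delta).
\]
Its jump is $O(t^{1/2}\Delta)$, because $y\p_yq'=O(\rho)$ near the curves and $\zeta-\zeta'=O(\rho\Delta)$. Lemma \ref{Llin} with $m=0$ and $\nu=\f32$, together with \eqref{adm}, yields
\[
\|\mathcal S\bw-\mathcal S\bw'\|_{0,2\dl}\le C_M\dl^{1/2}\Delta .
\]

Let $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Multiplication by $\chi(\rho/\dl)$ is bounded on $\B_m$ uniformly in $\dl$. Choose $M$ large and then $\dl$ small. The map $\bw\mapsto\chi(\rho/\dl)\mathcal S\bw$ then preserves the ball of radius $M$ in $\B_m$ and contracts the uniform distance. The ball is complete for that distance.
\end{proof}

\subsection{Existence and uniqueness in the physical variables}

\begin{lemma}\label{Lex}
A fixed point from Lemma \ref{Lfix} gives a solution with all the properties stated in Theorem \ref{T1}.
\end{lemma}
\begin{proof}
{\bf Part 1. Existence and estimates.} By \eqref{Vlip}, $V$ is locally Lipschitz for $y\ne0$, so Lemma \ref{Lforms} applies. Integrating \eqref{ODE} and \eqref{dRH} from $t=0$ gives
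\[
X(y_+(t),t)=X(y_-(t),t)=:\vp(t),\qquad\vp'=\sigma,\qquad H_j=0 .
\]
On $\{\pm y\ge\pm y_\pm(t)\}$ we have $\mu\ge y^2$. Hence $X$ maps these regions one-to-one onto the two sides of $x=\vp(t)$, and $y^3$ is a Lipschitz function of $(x,t)$ on each side. We obtain a weak solution with the stated piecewise regularity.

By \eqref{eY}, $\zeta=O(t^{1/2})$. Therefore $\sigma=O(t)$ and $\la_i(u_\pm)=\mp\sqrt t+O(t)$, which gives the Lax inequalities. Furthermore $|u|\le C|y|\le C(t^{3/2}+|x|)^{1/3}$ and $l_j\cdot\p_xu=-\ka_jq_j$.

If $q_0=0$, then $G_j=O(\rho)$, and Lemma \ref{Llin} gives $q=O(\rho^{3/2})$. By \eqref{V}, $w(u)=O(t\rho^{3/2})$. For $|x|\le Kt$ this is $O(t^{3/2})$. For $|x|\ge Kt$ with $K$ large, classical uniqueness shows that $u$ is a simple wave, so $w(u)=0$.

{\bf Part 2. The curve is $C^2$ up to $t=0$.} The expression $\Phi$ in \eqref{eY} is a smooth function of $t^{1/6}$, $t^{-1/3}\zeta$, and the traces of the data and of $\hat V$. By \eqref{eP} and \eqref{rec}, all of these converge as $t\to0$. Hence $t^{-1/2}\zeta$ and $t^{1/2}\zeta'$ converge, that is, $y_\pm\mp\sqrt t\in C^1[0,\ve]$.

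By \eqref{eP}, $u-U-\tau\sum q_{0,j}(0)r_j^0\in\rho^4\B_1$. Since $U\in C^2$, it follows that $u_\pm\pm\sqrt t\,r_i^0\in C^1[0,\ve]$. The two square roots cancel in the linear part of the symmetric function $\sigma$. Thus $\vp'\in C^1[0,\ve]$.

{\bf Part 3. Uniqueness.} A strictly hyperbolic system generates a semigroup on a domain that contains all $L^1$ functions of sufficiently small total variation \cite{BB}. By \cite[Theorem 1.1]{BD}, every $L^1$-continuous weak solution which takes values in this domain and whose jumps satisfy Liu's condition is a trajectory of the semigroup.

Our solution has total variation $O(\dl^{1/3})$ on $|x|\le\dl$ for $t\le\dl$. Its shock satisfies Liu's condition, since it is a weak Lax shock of a genuinely nonlinear field. Let $\tilde u$ be another solution in the stated class. For a short time, the data $\chi(|x|/\dl)u(x,0)$ have a classical solution on $|x|\ge\dl/2$. It agrees with both $u$ and $\tilde u$ near $|x|=3\dl/4$. Gluing it to $u$ and to $\tilde u$ gives two trajectories with the same data. Hence $u=\tilde u$ near the origin.
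\end{proof}

\section{The complete asymptotic expansion}\label{S4}

From now on the pre-shock is smooth. Consider bounded terms
\begin{equation}\label{term}
\rho^\al(\log\rho)^l\,c(\theta),\qquad \al\in\Z[\tfrac12],
\end{equation}
where $c$ belongs to every $\B_m$. We also require that $c$ have, at $\theta=0\pm$, termwise differentiable asymptotic expansions in bounded terms $|\theta|^b(\log|\theta|)^{l'}$ with $b\in\Z[\f12]$. Let $\A$ be the class of germs which, for all $N$ and $m$, differ from a finite sum of terms \eqref{term} by an element of $\rho^N\B_m$. For functions of one variable, $c$ is a constant.

\begin{lemma}\label{LA}
If $\bw\in\A$, then every admissible expression belongs to $\A$. If $a=0$, $G\in\A$ and $g_0,g,\zeta\in\rho\A$, then the solution of \eqref{lin} belongs to $\rho\A$.
\end{lemma}
\begin{proof}
Remainders are controlled by \eqref{adm} and Lemma \ref{Llin}, so it suffices to treat finite sums. For composition with a smooth function, use Taylor's formula about the term with $\al=0$.

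The integrals \eqref{rec}, the traces on $\Sigma_j$ and the averages commute with dilations. Among them, only the first integral affects the behaviour at $\theta=0$. For $\theta>0$ it produces the coefficients
\[
\theta^{a+\al}\int_\theta^1s^{-a-\al-1}\big(\log(\theta/s)\big)^{l}c(s)\,ds .
\]
Termwise integration expands them, with the one new exponent $a+\al$ and possibly more logarithms. The case $\theta<0$ is the same.

On the curves $y=y_\pm(t)$ we have $\rho\in t^{1/3}(1+t^{1/3}\A)$ and $|\theta|\in t^{1/6}(1+t^{1/3}\A)$. Thus $\rho^\al|\theta|^b$ becomes $(t^{1/3})^{\al+b/2}$ times an element of $\A$, and $\al+b/2$ is again dyadic.

For \eqref{lin}, first let $q^1$ be the solution that has no jump across $y=0$. This problem commutes with dilations. So a term \eqref{term} of $\rho G$ or of $g_0$ produces a function annihilated by a power of $R-\al$. Such a function is a finite sum $\sum\rho^\al(\log\rho)^lc_l(\theta)$. Near $\theta=0\pm$, the $c_l$ solve a nonsingular linear system of ordinary differential equations whose right side has an expansion. Hence $q^1\in\rho\A$.

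The difference $q-q^1$ vanishes in the incoming quadrant. In the outgoing quadrant it equals $g_1(\xi_j)$, where $g_1(s)=0$ for $s\le0$ and
\[
g_1\big(t-\ka_j^0y_\pm(t)^3\big)=\pm\big(g-[q^1]\big)(t),\qquad \pm=\sgn\la_j^0 .
\]
The argument of $g_1$ lies in $t(1+t^{1/2}\A)$. By successive substitution, so does its inverse function. Therefore $g_1\in s^{1/3}\A$. Since $\xi_j=\rho^3(1-k_0\theta^3)$, we get $g_1(\xi_j)\in\rho\A$.
\end{proof}

\begin{lemma}\label{Lexp}
There are $\bw^N\in\A$ with $\bw^{N+1}-\bw^N=O(\rho^{N/2})$ such that every fixed point $\bw\in\B_m$ with $m>N$ satisfies $\bw-\bw^N\in\rho^{N/2}\B_{m-N}$ near the origin.
\end{lemma}
\begin{proof}
Define $\mathcal S_0$ like $\mathcal S$, but move $a_jRq_j$ to the right side of \eqref{eq-q} and evaluate it at the old $q$. A fixed point of $\mathcal S$ is a fixed point of $\mathcal S_0$. By Lemma \ref{LA}, $\mathcal S_0$ preserves $\A$.

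Let $m\ge2$, $\bw,\bw'\in\B_m$ and $\bw-\bw'\in\rho^s\B_m$. By \eqref{adm}, the two sources $G_j-a_jRq_j$ differ by an element of $\rho^{s+1}\B_{m-1}$. As in Lemma \ref{Lfix}, the difference of the new solutions has a jump in $\rho^{s+3/2}\B_{m-1}$. Lemma \ref{Llin} and \eqref{adm} now give
\[
\mathcal S_0\bw-\mathcal S_0\bw'\in\rho^{s+1/2}\B_{m-1}.
\]
Take $\bw^N=\mathcal S_0^N(0)$ and use induction on $N$.
\end{proof}

The expansions of the $\bw^N$ therefore stabilize to one formal series, which solves all the equations. Each statement below concerns finitely many of its terms. We may thus argue either with the series or with a fixed point for which $m$ is large. In particular, $O$-estimates can be differentiated.

\section{The first singular terms of the shock curve}\label{S5}

Assume \eqref{generic}. Extend $\bar u,\bar X$ and the corresponding $\bar p,\bar\mu,\bar q$ smoothly to $t>0$. They satisfy \eqref{forms}--\eqref{q} up to errors $O(t^\infty)$, which we omit. Write $\dl u=u-\bar u$, $\dl X=X-\bar X$, and so on, the differences being taken at the same $(y,t)$.

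\begin{lemma}\label{Lemit}
We have
\begin{equation}\label{emit}
\dl q_j=\tfrac32A_j(\xi_j)_+^{1/2}\,\mathbf 1_{\{\la_j^0y>0\}}+O(\rho^{5/2}),
\end{equation}
and
\begin{equation}\label{axis}
\dl u(0\pm,t)=t^{3/2}\sum_{\pm\la_j^0>0}A_jr_j^0+t^{11/6}\sum_kA_k'r_k^0+O(t^2),
\end{equation}
where
\[
A_k'=-\f3{11}\,\mathrm B\Big(\f13,\f32\Big)\sum_{j:\ \la_j^0\la_k^0<0}\f{\sgn(\la_j^0)A_jC^k_{ij}}{|\ka_j-\ka_k|^{1/3}} .
\]
Moreover, for $0\le\pm y\le2\sqrt t$,
\begin{equation}\label{near}
\dl u(y,t)=\dl u(0\pm,t)+O(t^2),\qquad\dl\mu=O(t^{5/2}),\qquad \dl X(y,t)=\dl X(0\pm,t)+O(t^3).
\end{equation}
\end{lemma}
\begin{proof}
To begin with, $\dl q=O(\rho)$ and $\dl V=O(\rho^3)$. The function $\dl q_j$ solves \eqref{lin} with zero initial data, a source $O(|\dl V|+|\dl q|)$ and a jump $O(t^{1/2})$. Hence $\dl q=O(\rho^{3/2})$, and then $\dl V=O(\rho^{9/2})$ by \eqref{V}. By \eqref{forms}, $\p_y\dl u(y,t')=O(t^{3/2})$ for $|y|\le2\sqrt t$ and $t'\le t$. This gives \eqref{near}.

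Let $h_j=l_j\cdot(Dr_i\,r_i)|_{u=0}$. We know that $\sigma=O(t)$, $y_\pm=\pm\sqrt t+O(t)$ and $\int_{y_-}^{y_+}\bar\mu\,dy=O(t^2)$. So \eqref{forms} yields
\[
l_j^0\cdot[f(\bar u)-\sigma\bar u]=\int_{y_-}^{y_+}l_j^0\cdot(Df(\bar u)-\sigma)\bar u_y\,dy=-h_j\int_{-\sqrt t}^{\sqrt t}y^2\,dy+O(t^2).
\]
Since $[f(u)-\sigma u]=0$, we obtain $\la_j^0\,l_j^0\cdot[\dl u]=\f23h_jt^{3/2}+O(t^2)$. Using \eqref{near} and differentiating,
\begin{equation}\label{jumpq}
\dl q_j(0+,t)-\dl q_j(0-,t)=\tfrac32\sgn(\la_j^0)A_jt^{1/2}+O(t).
\end{equation}
As $L_j\dl q_j=O(\rho^{3/2})$, Lemma \ref{Llin} gives \eqref{emit}.

In the quadrant where the $k$-th family is incoming, \eqref{q} and \eqref{emit} give
\[
L_k\dl q_k=\f32\sum_{j:\ \la_j^0\la_k^0<0}C^k_{ij}A_j(\xi_j)_+^{1/2}+O(\rho^{5/2}).
\]
Integrate along $\tau=t+\ka_k^0y^3$, on which $\xi_j=t-(\ka_j^0-\ka_k^0)y^3$. Since $\int_0^1(1-s^3)^{1/2}ds=\f13\mathrm B(\f13,\f32)$, the trace of $\dl q_k$ at $y=0$ on this side is $\f{11}6A_k't^{5/6}+O(t^{7/6})$. Together with \eqref{jumpq} and \eqref{V}, this proves \eqref{axis}.
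\end{proof}

We compare $\vp$ with a reference curve. With $\bar u,\bar\mu$ in place of $u,\mu$, equation \eqref{zeta} has a unique solution that is a formal power series in $\sqrt t$ without constant term. Call the resulting curves $\bar y_\pm$. By uniqueness, the substitution $\sqrt t\mapsto-\sqrt t$ exchanges them. Hence $\bar\vp=\bar X(\bar y_\pm,t)$ and the reference value of $\langle\la_i\rangle$ are even in $\sqrt t$, while the reference value of $[\la_i]$ is odd. Let $\Delta$ denote a quantity on the shock minus its reference value.

\begin{lemma}\label{Lphi}
For some constant $c_0$,
\begin{gather}
\Delta\la_{i,\pm}=-\f{1\pm c_0\sqrt t}{2t}\big(\Delta\vp-\dl X_\pm\big)+(\p_t\dl X)_\pm+O(t^{5/2}),\label{Dla}\\
\Delta\vp=\tfrac12\big(\dl X(0+,t)+\dl X(0-,t)\big)+O(t^3).\label{Dphi}
\end{gather}
\end{lemma}
\begin{proof}
By Lemma \ref{Lemit}, replacing $\bar V$ by $V$ changes the right side of \eqref{zeta} by $O(t)$. Hence $\Delta\zeta=O(t)$ and $\Delta y_\pm=O(t^{3/2})$. Taylor's formula at $\bar y_\pm$ gives
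\[
\Delta\vp=\bar\mu\,\Delta y_\pm+\dl X_\pm+O(t^{7/2}),\qquad
\Delta\la_{i,\pm}=\p_y\la_i(\bar u)\,\Delta y_\pm+(\p_t\dl X)_\pm+O(t^3).
\]
By the symmetry above, $\p_y\la_i(\bar u)/\bar\mu=-(1\pm c_0\sqrt t+O(t))/(2t)$ at $\bar y_\pm$. This proves \eqref{Dla}.

By Lemma \ref{LRH}, $\Delta\vp'=\Delta\langle\la_i\rangle+O(t^2)$. So \eqref{Dla} and \eqref{near} show that
\[
\phi=\Delta\vp-\tfrac12\big(\dl X(0+,t)+\dl X(0-,t)\big)
\]
satisfies $\phi'+\phi/(2t)=O(t^2)$. Since $\phi$ is bounded, $\phi=O(t^3)$.
\end{proof}

\section{Higher order terms for simple waves of the first family}\label{S6}

In this section $i=1$ and the pre-shock is smooth and simple. Thus $\bar u=U(y)$ and $\bar q=0$. In the left quadrant every family is incoming. A leading term of $q_j$ there would be annihilated by $L_j$ and would vanish at $\tau=0$. So the expansion of $q$ is zero there, and $u=U$, $X=\bar X$. We work in the right quadrant.

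\subsection{Degrees and orders}

The term \eqref{term} has \emph{degree} $\al/3$, so that $\tau$ and $y^3$ have degree $1$. By \eqref{emit}, the leading term of $\dl u$ is $\sum_jA_j(\xi_j)_+^{3/2}r_j^0$. Let $\Lambda_\nu=\f13\,2^{-\nu}\Z$. We call a degree \emph{even} if it lies in $\Lambda_0$, and \emph{odd} if it lies in $\f12+\Lambda_0$.

\begin{lemma}\label{Lac}
{\rm(a)} Let $\nu\ge1$, and let $t^\al\sum g_jr_j^0$ be the first term of $u(0+,t)$ whose exponent is not in $\Lambda_\nu$. Then the first term of $\dl u$ whose degree is not in $\Lambda_\nu$ is $\sum g_j(\xi_j)_+^\al r_j^0$. All degrees of $T_\tau$ below $\al$ lie in $\Lambda_\nu$.

{\rm(b)} Below $\f32$, the functions $u$, $p$, $\rho^{-2}\mu$ and $T_\tau$ have only even degrees. If $u(0+,t)$ has only odd exponents below $3$, then $\dl u$ has only odd degrees below $3$, and $q$ has only odd degrees below $2$.
\end{lemma}
\begin{proof}
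Equations \eqref{eP} and \eqref{eO} determine $u,p,\rho^{-2}\mu,\omega_j$ recursively in the degree. These functions feed back into themselves with a gain of at least $\f13$, and $q$ enters with a gain of at least $1$. Since $q$ starts at degree $\f12$, the first assertion of (b) follows.

For (a), let $\al'-1$ be the least degree of $q$ outside $\Lambda_\nu$. The same recursion shows that the four functions have no degree outside $\Lambda_\nu$ below $\al'$. Hence $G_j-a_jRq_j$ has no term of degree $\al'-\f43$. The term of degree $\al'-1$ in $q_j$ is therefore annihilated by $L_j$ and vanishes at $\tau=0$. So it is a function of $\xi_j$ supported in $\xi_j\ge0$, and it is determined by its trace at $y=0$. Now $u_\tau=T_\tau\sum q_jr_j(u)$ gives $\al'=\al$ and the assertion.

For the rest of (b), suppose that the least degree $\al'-1$ of $q$ which is not odd is smaller than $2$. We can write $G_j-a_jRq_j$ as a linear expression in $q$ and $Rq_j$ whose coefficients have only even degrees below $\f76$; the degree $\f76$ comes from $\mu q$. So again there is no term of degree $\al'-\f43$. As before, $u(0+,t)$ then contains the exponent $\al'<3$, which is a contradiction.
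\end{proof}

Near $\theta=0$ we have $t=\tau$, and each term \eqref{term} expands further into \emph{monomials}
\[
t^ay^b(\log t)^l(\log y)^{l'},\qquad b\ge0,\qquad l'=0\ \text{ if }\ b=0 .
\]
Such a monomial has degree $a+b/3$. We call $a+b/2$ its \emph{order}; this measures its size on the shock. Only finitely many monomials lie below any given order. We use the following rings of series:
\[
\cR_*:\ a\in\tfrac12\Z,\ b\in\Z,\ l=l'=0;\qquad\quad
\cR_\nu:\ a\in2^{-\nu-1}\Z,\ b\in2^{-\nu}\Z\quad(\nu\ge0).
\]
Once a ring is fixed, its monomials are called \emph{regular} and all others \emph{irregular}, and $\equiv$ means equality up to regular terms. Regularity is preserved by differentiation, by smooth functions, and by substituting for $y$ a regular series $\sqrt t\,(1+o(1))$. If a sum of irregular monomials has a regular $t$-derivative, then all of them have $a=0$. If it has a regular $y$-derivative, then all of them have $b=0$.

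\subsection{The first irregular term}

Define
\[
Z=\int_0^t\big(\la_1(u)\,\dl u-f(u)+f(U)\big)\,dt',\qquad I=l_1(U)\cdot\dl u,\qquad J=\dl X-(Dl_1\,r_1)(U)\cdot Z .
\]
Then
\begin{equation}\label{IJ}
Z_y=\mu\,\dl u-U'\dl X,\qquad I_t=\big(l_1(U)-l_1(u)\big)\cdot u_t,\qquad J_t=I+O(|\dl u|^2),
\end{equation}
where the last term is a smooth function of $(y,\dl u)$. For the first identity, differentiate both sides in $t$ and use $\mu u_t+(Df-\la_1)u_y=0$. The second is $l_1(u)\cdot u_t=0$. For the third, differentiate $l_1(Df-\la_1)=0$ along $r_1$ to get
\[
(Dl_1\,r_1)(Df-\la_1)=l_1-\nabla\la_1 .
\]
Thus $I$ and $J$ are quadratic in $\dl u$. They start at the degrees $3$ and $4$, respectively.

\begin{lemma}\label{Lirr}
Fix one of the rings and a number $D\ge3$. Suppose that $I$ contains no irregular monomial with $a=0$ of degree less than $D$, and that $J$ contains none of degree less than $D+1$. Let $\psi(y,t)$ be the sum of the irregular monomials of $I$ with $a=0$ and degree $D$, and let $\beta=3D/2$.

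Then $u$, $X/t$, $y_\pm$ and $\vp/t$ are regular below the order $\beta$. The irregular part $\dot\vp$ of $\vp$ of order $\beta+1$ satisfies
\begin{equation}\label{dotphi}
\dot\vp'+\f{\dot\vp}{2t}\equiv\f34\,\psi(\sqrt t,t).
\end{equation}
For the rings $\cR_\nu$, the series $u(0+,t)$ is regular below the order $\beta+1$, and its irregular part of that order is
\begin{equation}\label{reemit}
-\f94\,t\,\psi(\sqrt t,t)\sum_jA_jr_j^0 .
\end{equation}
The lemma remains true if $I$ is changed by a smooth function of $(y,\dl u)$ that is $O(|\dl u|^2)$.
\end{lemma}
\begin{proof}
Suppose that $u$, $X/t$, $Z/t$, $y_\pm$ and $\vp/t$ are regular below an order $\beta'\in(\f12,\beta]$. Denote their irregular parts of order $\beta'$ by $\dot u$, $\dot X/t$, $\dot Z/t$, $\dot y_\pm$ and $\dot\vp/t$. The leading terms of $u,X,y_\pm$ are $-yr_1^0$, $y^3-ty$ and $\pm\sqrt t$. Also $u_t$ has order at least $\f12$.

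Take the lowest irregular parts of $l_1\cdot u_t=0$, $l_j\cdot(u_y+\ka_jX_yu_t)=0$ and $H_j=0$. This gives
\[
l_1^0\cdot\dot u_t\equiv0,\qquad l_j^0\cdot\dot u_y\equiv0,\qquad l_j^0\cdot\dot u(\sqrt t,t)\equiv0 .
\]
By the second relation, $l_j^0\cdot\dot u$ depends on $t$ only. By the third, it vanishes. Hence $\dot u=\psi_1r_1^0$ with $\p_t\psi_1\equiv0$. In the same way, \eqref{IJ} and the definition of $Z$ give $\dot Z_y\equiv0$ and $\dot Z_t\equiv-Df(0)\dot u=0$. So $\dot Z=0$. From $X_t=\la_1(u)$ we get $\dot X=t\psi_1+\psi_2$ with $\p_t\psi_2\equiv0$.

Now $\psi_1$ consists of irregular monomials of $I$ with $a=0$ and degree $2\beta'/3$. Likewise $\psi_2$ consists of irregular monomials of $J$ with $a=0$ and degree $(2\beta'+2)/3<D+1$. Therefore $\psi_2=0$. Also $\psi_1=0$ if $\beta'<\beta$, and $\psi_1=\psi$ if $\beta'=\beta$.

The relations $\vp=X(y_\pm,t)$ and $\vp'=\sigma$ give, with $\psi_1$ evaluated at $y=\sqrt t$,
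\begin{equation}\label{doty}
\dot\vp\equiv2t\dot y_++t\psi_1\equiv2t\dot y_-,\qquad \dot\vp'\equiv\tfrac12(\psi_1-\dot y_+-\dot y_-).
\end{equation}
Hence $\dot\vp'+\dot\vp/(2t)\equiv\f34\psi_1$. If $\beta'<\beta$, all the dotted quantities therefore vanish. So we can take $\beta'=\beta$, and \eqref{dotphi} follows.

It remains to prove \eqref{reemit}. By \eqref{forms}, the Riemann invariants $w=w(u)$ satisfy
\begin{equation}\label{w}
w_y=-\mu\,\mathsf K(u)\,w_t
\end{equation}
with a smooth matrix $\mathsf K$. They have order at least $\f32$, and $w_-=0$. By Lemma \ref{Lemit}, $\mathcal F(0)=(A_j)$ in \eqref{RH}.

Suppose that $w$ is regular below an order $\beta''\le\beta+1$, and let $\dot w$ be its irregular part of that order. The irregular terms on the right of \eqref{w} have order at least $\beta''$. Since $\dot w_y$ has order $\beta''-\f12$, it vanishes, and $\dot w$ depends on $t$ only. The contribution $w_y\dot y_+$ to $w_+$ has order at least $\beta+\f32$. So $\dot w$ is also the irregular part of $w_+$ of order $\beta''$.

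By \eqref{doty}, the first irregular term of $\eta$ is $-\f12(\psi-\dot y_++\dot y_-)=-\f34\psi$. Hence the right side of \eqref{RH} is regular below the order $\beta+1$, and its irregular part of that order is $-\f94t\psi\,(A_j)$. The same is then true of $w(0+,t)$. Together with $l_1(u)\cdot u_t=0$ on $y=0+$, this gives \eqref{reemit}.
\end{proof}

\subsection{The logarithmic term}

\begin{lemma}\label{Llog}
Below the order $\f92$, the series $u$, $X/t$, $y_\pm$ and $\vp/t$ belong to $\cR_*$. Moreover, \eqref{log} holds.
\end{lemma}
\begin{proof}
The hypothesis of Lemma \ref{Lirr} holds for $\cR_*$ with $D=3$. Let $u_j=A_j(\xi_j)_+^{3/2}$. We have $(Dl_1\,r_j)\cdot r_k=-l_1\cdot(Dr_k\,r_j)$. So by \eqref{IJ}, the term of degree $3$ in $I$ is
\[
\sum_{j<k}C^1_{jk}\int_0^tu_j\,\p_tu_k\,dt'
\]
plus a quadratic form in the $u_j$, which is regular.

For $t\gg y^3$, the function $\xi_j^{3/2}\p_t\xi_k^{3/2}$ expands in integer powers of $t$ and $y^3$. The coefficient of $t^{-1}$ is
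\[
\f32\binom{3/2}3(\ka_k-\ka_j)^3y^9=\f3{32}(\ka_j-\ka_k)^3y^9 .
\]
Since the integral is homogeneous,
\[
\psi=\f3{32}\,\Xi\,y^9\log\f t{y^3},\qquad \Xi=\sum_{j<k}C^1_{jk}(\ka_j-\ka_k)^3A_jA_k .
\]
Thus $\psi(\sqrt t,t)=-\f3{64}\Xi\,t^{9/2}\log t$, and \eqref{dotphi} gives $\dot\vp=-\f3{512}\Xi\,t^{11/2}\log t$.
\end{proof}

\section{The shock curve in a polytropic gas}\label{S7}

We introduce variables $(h,v,S)$, with $S$ a multiple of the entropy, by
\[
\sP=\f{h^{\sk+1}}{\sk+1},\qquad \sV=\f{e^{2S}h^{1-\sk}}{\sk-1},\qquad \sE=\f{e^{2S}h^2}{2(\sk+1)} .
\]
The blowup state is $(1,0,0)$, and the Lagrangian sound speed is $c=h^\sk e^{-S}$. In the frame $x=\sm+t$ the eigenvalues are $1-c$, $1$ and $1+c$. We take
\begin{align*}
r_1&=-\f h{\sk c}(\p_h-e^S\p_v), & r_2&=\p_S, & r_3&=\p_h+e^S\p_v,\\
l_1&=\f{\sk c}{2h}(e^{-S}dv-dh), & l_2&=dS, & l_3&=\tfrac12(e^{-S}dv+dh).
\end{align*}
At the blowup state,
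\begin{equation}\label{gasconst}
\begin{gathered}
\ka_2=1,\qquad \ka_3=\tfrac12,\qquad d_2=1,\qquad d_3=-\sk,\\
C^1_{12}=-\tfrac32,\qquad C^1_{13}=\sk-1,\qquad C^1_{23}=\tfrac\sk2,\qquad C^3_{23}=\tfrac12 .
\end{gathered}
\end{equation}
The integral curve of $r_1$ is $S=0$, $v=1-h$. Along it, the second $h$-derivative of the conserved variables at $h=1$ is $(\sk,0,\f{\sk+2}{\sk+1})$. This vector has $dv=0$, $dS=2(\sk-1)$ and $dh=4-\sk$. Since $r_1h=-1/\sk$ there, \eqref{const} gives
\begin{equation}\label{gasA}
A_2=\f{4(\sk-1)}{3\sk^2},\qquad A_3=\f{4-\sk}{6\sk^2}.
\end{equation}

In the coordinates $(y,t)$ we have $v_t=e^Sh_t$. Hence $q_3=h_t$, and
\begin{equation}\label{It}
\tilde I:=\dl v-\dl h=\int_0^t(e^S-1)\,h_t\,dt' .
\end{equation}
In Lemma \ref{Lirr} we may replace $I$ by $\f\sk2\bar h(y)^{\sk-1}\tilde I$.

Behind the shock, $S$ is a function of $\sm$, and it vanishes for $\sm\ge0$. Put $z=\int_\sm^0e^S\,d\sm'$. Then $z_t=h^\sk$ and $z(y,0)=-y^3$ in the coordinates $(y,t)$. Below, $*$ denotes constants whose values are not needed.

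\subsection{The entropy behind the shock}

\begin{lemma}\label{LS}
We have $u(0+,t)=t^{3/2}(A_2r_2^0+A_3r_3^0)+*\,t^{5/2}+O(t^3)$. Behind the shock, for $z>0$,
\begin{equation}\label{S}
S=A_2z^{3/2}+*\,z^{5/2}+Bz^3+O(z^{7/2}),\qquad B=A_2\,\f{\sk^2-56\sk+16}{40\sk^2}.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{Llog}, all the terms used in this proof belong to $\cR_*$. By Lemma \ref{Lphi} and the symmetry of the reference curve, $\eta=\sqrt t+O(t^{3/2})$ and $\langle\la_1\rangle=O(t)$. So \eqref{RH} gives $w_{j,+}=A_jt^{3/2}+O(t^{5/2})$. Integrate \eqref{w} over $[0,y_+]$, using $\p_tw_j=\f32A_jt^{1/2}+O(t)$ and $\int_0^{y_+}\mu\,dy=O(t^2)$. This gives $w(0+,t)=w_++O(t^{5/2})$. Since $l_1\cdot u_t=0$, the first assertion follows.

Put
\[
\begin{gathered}
b_1=\sum d_jA_j=A_2-\sk A_3,\qquad b_2=\sum\ka_jd_jA_j=A_2-\tfrac\sk2A_3,\\
b_3=\sum C^1_{1j}A_j=-\tfrac32A_2+(\sk-1)A_3 .
\end{gathered}
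\]
At the lowest order, \eqref{V} gives
\[
\dl p=-b_3t^{3/2},\qquad \p_t\dl\mu=-b_3t^{3/2}-\tfrac32b_2(3y^2-t)t^{1/2}.
\]
No function of $y$ alone arises at these orders, because $\dl p$ and $\dl\mu$ have degrees at least $\f32$ and $\f{13}6$. Integrating in $t$ and then in $y$, we find, up to terms of order at least $\f72$,
\[
\dl X=\tfrac25b_1t^{5/2}-b_2y^3t^{3/2}+\tfrac15(3b_2-2b_3)\,yt^{5/2}.
\]
We have $\dl X_-=0$, and $2\Delta\vp-\dl X_+=O(t^3)$ by \eqref{Dphi}. So \eqref{Dla} gives
\[
\Delta[\la_1]=\Big(\p_t+\f1{2t}\Big)\dl X\Big|_{y=\sqrt t}+O(t^{5/2})=*\,t^{3/2}-\tfrac15(b_2+6b_3)t^2+O(t^{5/2}).
\]
Using the parity of the reference quantities and $\sm=\vp-t$, we obtain on the shock
\begin{align*}
[c]&=2\sqrt t\,\big(1+*\,t+\tfrac1{10}(b_2+6b_3)t^{3/2}+O(t^2)\big),\\
\langle c\rangle&=1+*\,t-\tfrac12b_1t^{3/2}+O(t^2),\\
z&=t\,\big(1+*\,t+\tfrac15(2A_2-b_1)t^{3/2}+O(t^2)\big).
\end{align*}
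Now $\sk[\log h]=[\log c]+S_+$. Here $[\log c]$ is an odd function of $[c]/\langle c\rangle$, and $S_+=A_2t^{3/2}+O(t^{5/2})$. Hence
\[
\sk[\log h]=2\sqrt z\,\big(1+*\,z+b_4z^{3/2}+O(z^2)\big),
\]
where
\[
b_4=\f{b_2+6b_3+6b_1-2A_2}{10}=-\f{8A_2+(\sk+12)A_3}{20}=\f{\sk^2-56\sk+16}{120\sk^2}.
\]
The Hugoniot relation $[\sE]+\langle\sP\rangle[\sV]=0$ is invariant under separate scalings of $\sP$ and $\sV$, and under exchange of the two states. So $[S]$ is an odd function of $[\log h]$, and it vanishes to third order. This gives \eqref{S} with $B=3A_2b_4$.
\end{proof}

\subsection{The powers $t^{\al_\nu}$}

We need one integral. Let $a,b>0$ with $a+b\notin\Z$. As $\xi/\varrho\to\infty$,
\begin{equation}\label{K}
\begin{gathered}
\int_0^\xi s^a\,\p_s(s+\varrho)^b\,ds\sim\mathcal K(a,b)\,\varrho^{a+b}+\sum_{l\ge0}*\,\varrho^l\xi^{a+b-l},\\
\mathcal K(a,b)=\f{\sin\pi b}\pi\,\Gamma(a+1)\Gamma(b+1)\Gamma(-a-b).
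\end{gathered}
\end{equation}
For $\operatorname{Re}(a+b)<0$, the constant is the Beta integral $b\,\mathrm B(a+1,-a-b)$. The general case follows by analytic continuation in $b$ and the reflection formula. We use \eqref{K} with $\xi=\xi_2=t-y^3$ and $\varrho=y^3/2$, so that $\xi+\varrho=\xi_3$. The sum over $l$ then contains no monomial with $t$-exponent $0$.

\begin{lemma}\label{Lseed}
The hypothesis of Lemma \ref{Lirr} holds for $\cR_0$ with $D=\f92$, and
\[
\psi=\f{8\sk}{105}\,BA_3\Big(\f{y^3}2\Big)^{9/2}.
\]
\end{lemma}
\begin{proof}
By Lemmas \ref{LS} and \ref{Lac}(b), $\dl u$ has only odd degrees below $3$. By \eqref{It} and \eqref{IJ}, $\tilde I$ has only even degrees below $\f92$, and $J$ has only even degrees below $\f{11}2$. A monomial with $a=0$ and even degree lies in $\cR_0$. This proves the hypothesis.

Write $F^{(\al)}$ for the term of degree $\al$ in $F$. In the open sector $\xi_2>0$ we re-expand in the variables $(y,t)$, and we write $\xi_j=t-\ka_j^0y^3$. This preserves the parity statements and the expansions at $y=0$. It replaces $\tilde I^{(9/2)}$ by $\tilde I^{(9/2)}-T^{(5/2)}\p_\tau\tilde I^{(3)}$. This term vanishes at $\xi_2=0$, because $S$ and $\tilde I$ vanish on $\Sigma_2$. It can therefore be found by integrating in $t$ from $\xi_2=0$.

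Let $s=S^{(3/2)}=A_2\xi_2^{3/2}$ and $g=h^{(3/2)}=A_3\xi_3^{3/2}$. From
\[
z=-y^3+t\bar h^\sk+\int_0^t(h^\sk-\bar h^\sk)\,dt'
\]
we see that $z^{(1)}=\xi_2$. The first term of $z$ which is not even is $\f25\sk A_3\xi_3^{5/2}$. So \eqref{S} gives
\begin{equation}\label{S3eq}
S^{(3)}=B\xi_2^3+\tfrac35\sk A_2A_3\,\xi_2^{1/2}\xi_3^{5/2}.
\end{equation}

By \eqref{V}, $\mu^{(13/6)}=-3y^2(s-\f\sk2g)$. Since $\ka_3=1/(2c)$, it follows that $(\ka_3\mu)^{(13/6)}=-\f34\sk y^2g$. Now take the terms of degree $\f53$ in equation \eqref{q} for $q_3$. By parity, the products $pq_j$ do not contribute. With $\mathcal L=(3y^2)^{-1}\p_y+\f12\p_t$ we obtain
\[
\mathcal Lq_3^{(2)}=\tfrac\sk4\,\p_t(gg_t)+\tfrac14\,s_tg_t .
\]
Since $\mathcal L(sg_t)=-\f12s_tg_t$, the function $q_3^{(2)}+\f12sg_t$ is mapped by $\mathcal L$ to a multiple of $\xi_3$. At $y=0$ it is a multiple of $t^2$, by Lemma \ref{Llog}. Hence it is a polynomial in $(t,y^3)$. Combining this with \eqref{It} and \eqref{S3eq},
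\[
\p_t\tilde I^{(9/2)}=\big(S^{(3)}+\tfrac12s^2\big)g_t+s\,q_3^{(2)}=BA_3\,\xi_2^3\,\p_t\xi_3^{3/2}+\xi_2^{1/2}\,\Pi(t,y^3),
\]
where $\Pi$ is a polynomial. The integral of the last term from $\xi_2=0$ is $\xi_2^{3/2}$ times a polynomial, which is regular. For the first term, use \eqref{K} and $\mathcal K(3,\f32)=\f{16}{105}$.
\end{proof}

\begin{lemma}\label{Lcas}
Suppose that $BA_3\ne0$, and let $\nu\ge1$. Then the first term of $\vp$ whose exponent is not in $2^{-\nu}\Z$ is a nonzero multiple of $t^{\al_\nu}$. The first such term of $u(0+,t)$ is $\epsilon_\nu t^{\al_\nu}(A_2r_2^0+A_3r_3^0)$, with $\epsilon_\nu\neq0$.
\end{lemma}
\begin{proof}
For $\nu=1$ this follows from Lemmas \ref{Lseed} and \ref{Lirr}, because $\f32\cdot\f92+1=\f{31}4=\al_1$.

Assume the assertion for $\nu$. Put $\al=\al_\nu\notin\Lambda_\nu$ and $D=\al+\f32$. By Lemma \ref{Lac}(a), the first terms of $S$ and $\dl h$ with degree outside $\Lambda_\nu$ are $\epsilon_\nu A_2(\xi_2)_+^\al$ and $\epsilon_\nu A_3(\xi_3)_+^\al$. By \eqref{It} and \eqref{IJ}, all degrees of $\tilde I$ below $D$, and of $J$ below $D+1$, lie in $\Lambda_\nu$. A monomial with $a=0$ belongs to $\cR_\nu$ exactly when its degree lies in $\Lambda_\nu$. So Lemma \ref{Lirr} applies to $\cR_\nu$. Moreover,
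\[
\tilde I^{(D)}=\epsilon_\nu A_2A_3\int_0^\tau\Big((\xi_2)_+^\al\,\p_\tau(\xi_3)_+^{3/2}+(\xi_2)_+^{3/2}\,\p_\tau(\xi_3)_+^\al\Big)\,d\tau' .
\]
By \eqref{K},
\[
\psi=\f{\sk\,\epsilon_\nu A_2A_3}{2\pi}\,\Gamma(\al+1)\,\Gamma(\tfrac52)\,\Gamma(-D)\,(\sin\pi\al-1)\Big(\f{y^3}2\Big)^D .
\]
This is not zero, since $\al\notin\f12\Z$. As $\f32D+1=\al_{\nu+1}$, formulas \eqref{dotphi} and \eqref{reemit} give the assertion for $\nu+1$.
\end{proof}

\section{Proofs of the main theorems}\label{S8}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Lemma \ref{Lfix} with $m=1$, and then Lemma \ref{Lex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By uniqueness, the fixed points for different $m$ give the same germ $\vp$. The speed $\vp'=\sigma(u_+,u_-)$ is an admissible expression. By Lemmas \ref{LA} and \ref{Lexp} and by \eqref{adm}, it has an expansion in dyadic powers of $t^{1/3}$ and powers of $\log t$. This expansion holds to any order and with any number of derivatives. Integration gives \eqref{exp}.

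At a generic non-degenerate blowup point, $\bar\vp=\vp_2t^2+O(t^3)$. Also
\[
\p_t\dl X(0\pm,t)=\nabla\la_i(0)\cdot\dl u(0\pm,t)+O(t^{5/2}).
\]
So \eqref{axis} and \eqref{Dphi} give \eqref{first}, with $\vp_{5/2}=\f15\sum d_jA_j$ and $\vp_{17/6}=\f6{17}\sum d_kA_k'$. This is \eqref{coef}. Differentiating \eqref{first}, we get $\vp'''=O(t^{-1/2})$ and $\vp''=2\vp_2+\f{15}4\vp_{5/2}t^{1/2}+O(t^{5/6})$. The regularity statements follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
This is contained in Lemma \ref{Llog}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4} and Remark \ref{Reul}]
Inserting \eqref{gasconst} and \eqref{gasA} into \eqref{coef} and \eqref{log} gives \eqref{gascoef}. For $\sk>1$, the product $BA_3$ vanishes only if $\sk=4$ or $\sk=28+16\sqrt3$. These are the two excluded values of $\gamma$, and for them $\psi=0$ in Lemma \ref{Lseed}. In all other cases Lemma \ref{Lcas} applies.

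The Eulerian speed of the shock is $\sV_-(\vp'-1)+v_-$. At the blowup state, the derivative of $v-\sV$ along $r_1$ vanishes. Hence, for each of the rings, the first irregular term of this speed is $\dot\vp'/(\sk-1)$.
\end{proof}

\end{document}
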